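\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\rk}{rk}
\newcommand{\gaussm}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\newcommand{\fdist}{\mathrm{d}_{\mathrm{G}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Asymptotic bounds for full flag codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurz bounded the maximum cardinality $A_q^f(v,d)$ of a full flag code by $q^\beta+O(q^{\beta-1})$ and conjectured that this is asymptotically tight. We show that the conjecture fails for all but $O(v)$ distances $d$, and we determine the order of the best possible anticode bound. For infinitely many $(v,d)$ even that bound is too large by a power of $q$, in every fixed characteristic. In the other direction, we exceed the sphere covering bound by a factor of order $q$ whenever $d\ge4$ and $(v,d)\neq(6,7)$, and by a factor $q^{v/16-O(1)}$ for suitable large $d$. This gives the order of $A_q^f(v,d)$ for $d\le5$ and $d=7$, and it proves the conjecture for $(v,d)=(2k,k^2-k+1)$.
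\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

A \emph{full flag} in $\F_q^v$ is a chain $\Lambda=(W_1,\dots,W_{v-1})$ of subspaces with $\dim(W_i)=i$. All flags in this paper are full. The \emph{Grassmann distance} of two flags is
$$
  \fdist(\Lambda,\Lambda')=\sum_{i=1}^{v-1}\big(\dim(W_i+W_i')-i\big),
$$
and $A_q^f(v,d)$ is the largest number of flags with pairwise distance at least $d$. Such codes go back to Liebhold, Nebe, and Vazquez-Castro \cite{LNV}. We are interested in fixed $v$ and $d$ and growing $q$. Implied constants depend at most on $v$, unless we say otherwise.

Put $c(x)=\lfloor x^2/4\rfloor$, so that $c(v)$ is the largest possible distance. Throughout we assume $2\le d\le c(v)$ and write
\begin{equation}
  \label{eq_notation}
  N=\binom v2,\qquad D=d-1=c(n)+j\quad\text{with}\quad 0\le j<\lceil n/2\rceil=c(n+1)-c(n).
\end{equation}
Kurz proved a general anticode bound \cite[Theorem 4.2]{Kurz} and the explicit estimate \cite[Proposition 4.11]{Kurz}
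\begin{equation}
  \label{eq_beta}
  A_q^f(v,d)\le q^\beta+O\!\left(q^{\beta-1}\right),\qquad \beta=N-\binom n2-j.
\end{equation}
He conjectured that (\ref{eq_beta}) is tight up to lower order terms \cite[Section 7]{Kurz}. Further upper bounds, based on shared subspaces and on projected codes, appear in \cite{ANS}. The conjecture is known for $d=c(v)$ \cite[Proposition 2.4]{Kurz} and for $d=c(v)-1$ with even $v\ge8$ \cite{HLW}. For general parameters the benchmark on the lower side is the sphere covering bound. There is also a linear analogue of flag codes \cite{FN}, for which $\beta$ is the Singleton-like bound of \cite{ANZ}. It lives on a degeneration of the flag variety, so its constructions do not directly give flag codes.

We obtain the following results.
\begin{itemize}
  \item[(1)] For given $v$, the exponent $\beta$ is too large for all but at most $7v/2$ values of $d$. The excess can be as large as $(1-o(1))\sqrt d$ (Corollary~\ref{cor_conjecture}).
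  \item[(2)] The largest anticodes of diameter at most $D$ have $\Theta(q^\alpha)$ elements, where $\alpha$ is the dimension of a Schubert variety. We give a formula for $\alpha$ for all but $O(v^{3/2})$ values of $d$ (Theorem~\ref{thm_anticodes}). So the best anticode bound has order $q^{N-\alpha}$.
  \item[(3)] The natural repair of the conjecture, $A_q^f(v,d)=\Theta(q^{N-\alpha})$, is false as well. For infinitely many $(v,d)$ and every prime $p$ we have $A_q^f(v,d)=O(q^{N-\alpha-\varepsilon})$ for all powers $q$ of $p$, where $\varepsilon=\varepsilon(p,v)>0$ (Theorem~\ref{thm_beyond}). This improves on every instance of \cite[Theorem 4.2]{Kurz} for these parameters.
  \item[(4)] The exponent of the sphere covering bound can be increased for all $d\ge4$, except for $(v,d)=(6,7)$ where it is optimal (Theorems~\ref{thm_mrd} and~\ref{thm_gain}).
  \item[(5)] We have $A_q^f(v,d)=\Theta(q^\beta)$ for $d\le5$ and $d=7$, and the conjecture holds for $d\le 3$ and for $(v,d)=(2k,k^2-k+1)$. Moreover, $A_q^f(8,9)=\Theta(q^{15})$, while $\beta=16$ (Corollary~\ref{cor_exact}).
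\end{itemize}
We do not determine the order of $A_q^f(v,d)$ for all parameters.

Section~\ref{sec_preliminaries} collects notation and computes the sizes of spheres. Anticodes are treated in Section~\ref{sec_anticodes}, and the bound that goes beyond them in Section~\ref{sec_upper}. Section~\ref{sec_lower} contains the lower bounds. We compare both sides in Section~\ref{sec_small} and close with open problems in Section~\ref{sec_conclusion}.

\section{Preliminaries and sphere sizes}
\label{sec_preliminaries}

We write $[x]=(q^x-1)/(q-1)$ and $[x]!=[1]\cdots[x]$, so that there are $[v]!$ flags. Let $\K$ be an algebraic closure of $\F_q$. For an invertible matrix $G$ let $\Lambda(G)$ be the flag whose $i$th space is spanned by the first $i$ columns of $G$. The stabilizer $B$ of $\Lambda(I)$ is the group of invertible upper triangular matrices.

The $\operatorname{GL}_v$-orbits on pairs of flags are indexed by the permutations $w$ of $\{1,\dots,v\}$, called \emph{relative positions}. The flags in position $w$ to $\Lambda(I)$ form a $B$-orbit, the \emph{Schubert cell} of $w$. It is an affine space whose dimension is the number $\ell(w)$ of inversions of $w$. Its closure, a \emph{Schubert variety}, is the union of the cells below $w$ in the Bruhat order, and it is normal \cite{RR}. Flags in position $w$ have distance $\sum_i\max\{w(i)-i,0\}$, the \emph{depth} of $w$, see \cite{LNV}.

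For two flags put $S_i=W_i+W_i'$ and $\rho_i=\dim(S_i)-i$ for $0\le i\le v$, where $W_0=0$ and $W_v$ is the whole space. Then $\rho_0=\rho_v=0$ and $|\rho_i-\rho_{i-1}|\le1$. Thus the \emph{distance vector} $\rho$ is a Motzkin path, cf.\ \cite{AN}. We call step $i$ a \emph{rise}, \emph{level}, or a \emph{fall} if $\rho_i-\rho_{i-1}$ equals $1$, $0$, or $-1$, respectively. Let $|\rho|=\sum_i\rho_i$ and let $r(\rho)$ be the number of rises. The next lemma is a geometric form of Biane's enumeration of permutations by inversions \cite{Biane}.

\begin{Lemma}
  \label{lemma_path}
  The number of flags with a given distance vector $\rho$ from $\Lambda(I)$ is a monic polynomial in $q$ of degree $2|\rho|-r(\rho)$. So these flags form a union of Schubert cells, exactly one of which has this dimension. On that cell we have $W_i,W_i'\not\le S_{i-1}$ for each level step $i$.
\end{Lemma}
\begin{proof}
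  We count pairs of flags by choosing $(W_i,W_i')$ for $i=1,\dots,v$ in turn. Let $h=\rho_{i-1}$ and $z=v-\dim(S_{i-1})$. Each of $W_i$ and $W_i'$ has $[h]$ choices inside $S_{i-1}$ and $q^h[z]$ other choices. Hence there are
  $$
    q^{2h+1}[z][z-1],\qquad q^h\big(q^h+2[h]\big)[z],\qquad [h]^2
  $$
  choices for a rise, a level step, and a fall, respectively. The factors involving $z$ multiply to $[v]!$, which is the number of choices for the first flag. The remaining factor of step $i$ is monic of degree $\rho_{i-1}+\rho_i$, except that a fall loses one. There are $r(\rho)$ falls. The summand $2[h]$ counts the level steps with $W_i\le S_{i-1}$ or $W_i'\le S_{i-1}$, and it does not contribute to the leading term.
\end{proof}

\begin{Lemma}
  \label{lemma_ball}
  Let $u=u(v,D)$ be the least positive integer with $u(v-u)\ge D$. The maximum of $2|\rho|-r(\rho)$ subject to $|\rho|\le D$ is $2D-u$. It is attained exactly if $|\rho|=D$, $r(\rho)=u$, and all rises precede all falls.
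\end{Lemma}
\begin{proof}
  Let $h=\max_i\rho_i$. Then $r(\rho)\ge h$, with equality iff all rises precede all falls. This settles the case $h\ge u$. If $h<u$, then $|\rho|\le\sum_i\min\{i,v-i,h\}=h(v-h)\le D-(u-h)$, so that $2|\rho|-r(\rho)<2D-u$. For existence take $u$ rises followed by $u$ falls and insert $v-2u$ level steps at arbitrary heights. This realizes every value of $|\rho|$ from $u^2$ to $u(v-u)$, and $D>(u-1)(v-u+1)\ge u^2-1$.
\end{proof}

In particular, the sphere covering bound has order $q^{N-2D+u}$, in agreement with the values tabulated in \cite{Kurz} for $v\le7$.

\section{Optimal anticodes}
\label{sec_anticodes}

An \emph{anticode} is a set $\mathcal{V}$ of flags of diameter at most $D$. Each image of $\mathcal V$ under $\operatorname{GL}(v,q)$ contains at most one word of a code with minimum distance $d$. Averaging gives the \emph{anticode bound}
\begin{equation}
  \label{eq_anticode}
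  A_q^f(v,d)\le [v]!/\#\mathcal{V}.
\end{equation}
The bounds of \cite[Theorem 4.2]{Kurz} are of this form. For a largest $\mathcal V$, the right hand side is also the value of the linear programming relaxation in \cite[Section 3]{Kurz} with all clique constraints included.

\begin{Definition}
  Let $g(x)=\lfloor(x-1)^2/4\rfloor$. For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\dots)$ put $c(\lambda)=\sum_ic(\lambda_i)$ and $g(\lambda)=\sum_ig(\lambda_i)$. We set
  $$
    \gamma(v,D)=\max\{g(\lambda)\mid \lambda\text{ is a partition of }v,\ c(\lambda)\le D\}.
  $$
\end{Definition}

We will use the identities
\begin{equation}
  \label{eq_identities}
  c(x)+g(x)=\binom x2,\qquad c(x)-g(x)=g(x+1)-g(x)=\lfloor x/2\rfloor.
\end{equation}
They show that $g$ is convex on the non-negative integers and that $\beta=N-D-g(n)$.

Up to duality, the anticodes in the next lemma are among those of \cite[Theorem 4.2]{Kurz}; for the first kind see also \cite{ANS}. The exponent $\beta$ corresponds to partitions with a single part larger than one.

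\begin{Lemma}
  \label{lemma_anticodes}
  \begin{itemize}
    \item[(1)] For each partition $\lambda$ of $v$ there is a set of $\prod_i[\lambda_i]!$ flags of diameter at most $c(\lambda)$.
    \item[(2)] There is an anticode with at least $q^{D+\gamma(v-1,D)}$ elements.
  \end{itemize}
\end{Lemma}
\begin{proof}
  For (1) take all flags that refine a fixed chain whose successive quotients have dimensions $\lambda_1,\lambda_2,\dots$.

  For (2) choose a partition $\lambda$ of $v-1$ attaining $\gamma(v-1,D)$ with $x=\lambda_1$ as large as possible, and put $t=D-c(\lambda)$. Suppose that $t\ge\lceil x/2\rceil$. Since $D<c(v)$, there is a second part. Moving one unit from it to $\lambda_1$ preserves $c(\lambda)\le D$ and does not decrease $g(\lambda)$, a contradiction. Hence $t<\lceil x/2\rceil$.

  In an $(x+1)$-space there are $[x]!\,[t+1]$ flags whose $(x-t)$-space lies in a fixed hyperplane. Two of them satisfy $\rho_i\le\min\{i,x-i\}$ for $i\le x-t$ and $\rho_i\le\min\{i,x-i\}+1$ for $x-t<i\le x$. So their distance is at most $c(x)+t$. Now fix a chain with quotients of dimensions $x+1,\lambda_2,\dots$. Use these flags in the first quotient and arbitrary flags in the others. The diameter is at most $c(\lambda)+t=D$, and by (\ref{eq_identities}) there are at least $q^{c(\lambda)+g(\lambda)+t}$ elements.
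\end{proof}

\begin{Corollary}
  \label{cor_conjecture}
  We have $A_q^f(v,d)\le\big(1+O(q^{-1})\big)\,q^{N-D-\gamma(v-1,D)}$. Moreover:
  \begin{itemize}
    \item[(1)] If $j\ge2$ and $v\ge n+4$, then $A_q^f(v,d)=O(q^{\beta-1})$. For given $v$ this covers all but at most $7v/2$ values of $d$.
    \item[(2)] If $v\ge n+4\sqrt j$, then $\gamma(v,D)\ge g(n)+j-2\sqrt j$ and $A_q^f(v,d)=O\big(q^{\beta-j+2\sqrt j}\big)$.
  \end{itemize}
\end{Corollary}
\begin{proof}
  The first bound follows from (\ref{eq_anticode}) and Lemma~\ref{lemma_anticodes}(2). For (1) use the partition $(n,3,1,\dots,1)$ of $v-1$. At most $2v$ values of $d$ have $j\le1$, and at most $c(v)-c(v-3)\le3v/2$ have $n\ge v-3$.

  For (2) we may assume $j\ge1$. Write $j=c(x)+t$ with $0\le t<\lceil x/2\rceil$, and let $\mu$ consist of $x$ and $t$ parts equal to $2$. Then $c(\mu)=j$, and the parts of $\mu$ sum to at most $2x-1\le4\sqrt j$. So $g(\mu)\ge j-2\sqrt j$ by (\ref{eq_identities}). Apply Lemma~\ref{lemma_anticodes}(1) to the partition formed by $n$, the parts of $\mu$, and ones.
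\end{proof}

\begin{Example}
  \label{ex_8_9}
  For $(v,d)=(8,9)$ we have $\beta=16$, while $\lambda=(5,3)$ gives $A_q^f(8,9)\le\gaussm{8}{3}=O(q^{15})$.
\end{Example}

We now turn to arbitrary anticodes. Let $\alpha=\alpha(v,D)$ be the largest dimension of a Schubert variety of diameter at most $D$ over $\K$. Two general flags in the cell of $x$ have as their relative position the Demazure product of $x^{-1}$ and $x$. So $\alpha$ does not depend on the field.

We need some classical facts. For a flag $\Lambda$ let $\mathfrak b_\Lambda$ be the space of matrices stabilizing it, and let $\mathfrak n_\Lambda$ be the subspace of nilpotent ones. These spaces are orthogonal complements for the trace form. Let $\Lambda,\Lambda'$ be in position $w$, let $\lambda$ be the partition formed by the \emph{column} lengths of the Robinson--Schensted shape of $w$, and put $a=\sum_i\binom{\lambda_i}2$.
\begin{itemize}
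  \item[(F1)] The space $\mathfrak n_\Lambda\cap\mathfrak n_{\Lambda'}$ has dimension $N-\ell(w)$. Its general element lies in the conjugacy class $\mathcal O$ whose Jordan block sizes are the row lengths of the shape \cite{Steinberg}.
  \item[(F2)] For $\xi\in\mathcal O$ the flags $\Lambda$ with $\xi\in\mathfrak n_\Lambda$ form a variety of dimension $a$ \cite{Spaltenstein}. Since $\dim(\mathcal O)=2N-2a$, it follows that $\dim(\mathcal O\cap\mathfrak n_\Lambda)=N-a$ for each $\Lambda$.
  \item[(F3)] A longest decreasing subsequence of $w$ has length $\lambda_1$, and the length of a longest increasing one is the number of parts of $\lambda$. If $w$ is an involution, it consists of $\sum_i\lfloor\lambda_i/2\rfloor$ disjoint transpositions. See \cite[Section 7.23 and Exercise 7.28]{Stanley}.
\end{itemize}
An involution is \emph{non-crossing} if it has no two transpositions $(s\,t)$ and $(s'\,t')$ with $s<s'<t<t'$.

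\begin{Lemma}
  \label{lemma_schubert}
  There is an involution $w$ of depth $D'\le D$ whose partition $\lambda$ satisfies $c(\lambda)\le D'$ and $\alpha\le D'+g(\lambda)$. If the last inequality is an equality, then $w$ is non-crossing.
\end{Lemma}
\begin{proof}
  Let $C$ be a Schubert cell of dimension $\alpha$ and diameter at most $D$. On a dense open subset of $C\times C$ the relative position has a constant value $w$. By symmetry $w$ is an involution, and its depth $D'$ is at most $D$.

  Let $(\Lambda,\Lambda')$ lie in this open subset. The stabilizer of the pair is open in $\mathfrak b_\Lambda\cap\mathfrak b_{\Lambda'}$. So the tangent space of its $\operatorname{GL}_v$-orbit is the image of the matrix space $\mathfrak{gl}_v$ in $\mathfrak{gl}_v/\mathfrak b_\Lambda\oplus\mathfrak{gl}_v/\mathfrak b_{\Lambda'}$. It contains the tangent space of $C\times C$, and thus $(Y,0)$ for every $Y\in\mathfrak b_{\Lambda(I)}$. Hence $\mathfrak b_{\Lambda(I)}\le\mathfrak b_\Lambda+\mathfrak b_{\Lambda'}$, that is, $\mathfrak n_\Lambda\cap\mathfrak n_{\Lambda'}\le\mathfrak n_{\Lambda(I)}$.

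  By (F1), the triples $(\Lambda,\Lambda',\xi)$ with $(\Lambda,\Lambda')$ as above and $\xi\in\mathcal O\cap\mathfrak n_\Lambda\cap\mathfrak n_{\Lambda'}$ form a variety of dimension $2\alpha+N-\ell(w)$. Projecting to $\xi\in\mathcal O\cap\mathfrak n_{\Lambda(I)}$ and using (F2), we see that this dimension is at most $(N-a)+2a$. Also, (F1) and (F2) give $N-\ell(w)\le N-a$. Thus
  $$
    2\alpha\le\ell(w)+a\qquad\text{and}\qquad a\le\ell(w).
  $$
  A transposition $(s\,t)$ with $s<t$ has depth $t-s$ and $2(t-s)-1$ inversions. Subadditivity of $\ell$ and (F3) give
  $$
    \ell(w)\le2D'-\sum_i\lfloor\lambda_i/2\rfloor=2D'-c(\lambda)+g(\lambda).
  $$
  The inequality is strict if two transpositions cross, since both of them invert the pair $(s',t)$. The claims follow from $a=c(\lambda)+g(\lambda)$.
\end{proof}

\begin{Theorem}
  \label{thm_anticodes}
  The maximum cardinality of a set of flags in $\F_q^v$ of diameter at most $D$ is $\Theta(q^\alpha)$, and
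  $$
    D+\gamma(v-1,D)\le\alpha\le D+\gamma(v,D).
  $$
  There is an absolute constant $C_0$ such that both sides agree if $v\ge n+C_0\sqrt n$.
\end{Theorem}
\begin{proof}
  A Schubert cell of dimension $\alpha$ has $q^\alpha$ rational points. Conversely, extend a given anticode to a maximal set $Y$ of flags over $\K$ of diameter at most $D$. By maximality, $Y$ is the intersection of the balls of radius $D$ around its elements. So it is closed and is cut out, in the Pl\"ucker embedding, by equations whose degrees are bounded in terms of $v$. By B\'ezout's theorem the sum of the degrees of its components is bounded. Hence $Y$ has $O(q^{\dim Y})$ points over $\F_q$.

  Let $T$ be the closure of the $B$-orbit of $Y$ in the Hilbert scheme of the flag variety, and let $\mathcal Y\to T$ be the universal family. The map $\mathcal Y\times_T\mathcal Y\to T$ is flat and therefore open. The pairs at distance larger than $D$ form an open set whose image misses the dense orbit, so this set is empty. By Borel's fixed point theorem some fibre is $B$-stable. Its support is a union of Schubert varieties of diameter at most $D$ and has dimension $\dim Y$. Thus $\dim Y\le\alpha$. The two inequalities for $\alpha$ now follow from Lemmas~\ref{lemma_anticodes} and~\ref{lemma_schubert}.

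  Finally, suppose that $v\ge n+4\sqrt j$ and $\gamma(v-1,D)<\gamma(v,D)$. Let $\lambda$ attain $\gamma(v,D)$. All its parts are at least $3$, since a smaller part can be decreased without changing $g(\lambda)$. Put $h_i=\lfloor\lambda_i/2\rfloor$ and $h=\sum_ih_i$. Corollary~\ref{cor_conjecture}(2) gives $h=c(\lambda)-g(\lambda)\le n/2+2\sqrt j$. Moreover, $g(n)\le g(\lambda)\le\sum_ih_i^2\le h_1h$. So $h_1\ge n/2-O(\sqrt n)$ and
  $$
    v\le\lambda_1+3(h-h_1)\le n+O(\sqrt n),
  $$
  with absolute constants.
\end{proof}

\section{Upper bounds beyond anticodes}
\label{sec_upper}

Sometimes an anticode of the largest order has diameter only $D-1$. We use the spare unit of distance through the polynomial method. The next lemma is the bound for Nikodym sets due to Guo, Kopparty, and Sudan \cite{GKS}. We include its short proof.

\begin{Lemma}
  \label{lemma_nikodym}
  For each prime $p$ and each $r\ge1$ there is an $\varepsilon>0$ with the following property. If $q$ is a power of $p$ and each point of $S\subseteq\F_q^r$ lies on an affine line containing no other point of $S$, then $\#S\le2q^{r-\varepsilon}$.
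\end{Lemma}
\begin{proof}
  Let $q=p^h$ and fix $l$ with $p^l>r$. The monomials with all exponents below $q$ form a basis of the functions $\F_q^r\to\F_q$. Write the exponents in base $p$ and fix $\lfloor h/l\rfloor$ disjoint blocks of $l$ consecutive digits. Call a monomial good if, in some block, all digits of all $r$ exponents vanish.

  Taking $p$th powers shifts the digits cyclically. So some $p^i$th power of a good monomial agrees, as a function, with a monomial of degree at most $r(q/p^l-1)<q-1$. Therefore a good monomial sums to zero over each affine line. The indicator functions of the $\#S$ given lines are linearly independent, as their restrictions to $S$ show. Hence $\#S$ is at most the number of monomials that are not good, which is $q^r(1-p^{-lr})^{\lfloor h/l\rfloor}$.
\end{proof}

\begin{Proposition}
  \label{prop_pencil}
  Let $v=m+m'$ with $m,m'\ge1$, let $0\le t\le m'/2$, and let $d\ge c(m)+c(m')+mt+2$. For each prime $p$ there is an $\varepsilon=\varepsilon(p,v)>0$ such that
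  $$
    A_q^f(v,d)\le2\binom vm q^{m(m'-t)-\varepsilon}
  $$
  for all powers $q$ of $p$.
\end{Proposition}
\begin{proof}
  For an $m$-space $U$ let $\mathcal V(U)$ be the set of flags with $U\le W_{m+t}$. Two such flags satisfy $\rho_i\le\min\{i,m+2t-i\}$ for $i\le m+t$ and $\rho_i\le\min\{i-m,v-i\}$ for $i>m+t$. So the diameter of $\mathcal V(U)$ is at most
  $$
    c(m+2t)-\binom t2+c(m')-\binom{t+1}2=c(m)+c(m')+mt\le d-2.
  $$
  Let $\mathcal C$ be a code with minimum distance at least $d$, and let $S$ be the set of those $U$ for which $\mathcal V(U)$ contains a codeword. That codeword is unique, so $\#S=\gaussm{m+t}{m}\cdot\#\mathcal C\ge q^{mt}\,\#\mathcal C$.

  Let $U\in S$ and let $\Lambda$ be its codeword. Choose an $(m-1)$-space $U^-\le U\cap W_{m+t-1}$ and put $U^+=U+\langle z\rangle$ for some $z\in W_{m+t+1}\setminus W_{m+t}$. If $U^-<U'<U^+$ and $U'\ne U$, then $U'\not\le W_{m+t}$. Replacing $W_{m+t}$ by $W_{m+t-1}+U'$ gives a flag in $\mathcal V(U')$ at distance $1$ from $\Lambda$. So every flag in $\mathcal V(U')$ differs from $\Lambda$ and has distance at most $d-1$ from it. Hence $U'\notin S$.

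  The $m$-spaces are covered by $\binom vm$ coordinate charts, each consisting of the graphs of the $m'\times m$ matrices. If $U$ is the graph of $A$, then the spaces of that chart between $U^-$ and $U^+$ are the graphs of $A+sR$ for $s\in\F_q$, where $R$ is a fixed matrix of rank one. These form an affine line, so Lemma~\ref{lemma_nikodym} applies in each chart with $r=mm'$.
\end{proof}

\begin{Theorem}
  \label{thm_beyond}
  Let $m\ge3$, $t\ge0$, and $n\ge2(c(m)+mt)+3$. Put
  $$
    v=n+m\qquad\text{and}\qquad d=c(n)+c(m)+mt+2.
  $$
  Then the best anticode bound for $A_q^f(v,d)$ is $\Theta\big(q^{m(n-t)}\big)$. However, for each prime $p$ there is an $\varepsilon>0$ with $A_q^f(v,d)=O\big(q^{m(n-t)-\varepsilon}\big)$ for all powers $q$ of $p$.
\end{Theorem}
\begin{proof}
  Note that $j=c(m)+mt+1<n/2$, so $n$ has the same meaning as in (\ref{eq_notation}). The second claim is Proposition~\ref{prop_pencil}. The set $\mathcal V(U)$ from its proof gives an anticode bound of order $q^{m(n-t)}$. Since $N-m(n-t)=D-1+g(n)+g(m)$, by Theorem~\ref{thm_anticodes} it remains to exclude $\alpha\ge D+g(n)+g(m)$.

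  Assume this inequality and take $w$ and $\lambda$ from Lemma~\ref{lemma_schubert}. From $c(\lambda)\le D<c(n+1)$ we get $\lambda_1\le n$. If $\lambda\ne(n,m)$, then $\lambda$ is dominated by $(n,m-1,1)$ or by $(n-1,m+1)$. As $g$ is convex, $m\ge3$, and $n\ge m+3$, both cases give $g(\lambda)<g(n)+g(m)$, contrary to the assumption. So $\lambda=(n,m)$, and $w$ is non-crossing of depth exactly $D$.

  Let $s$ be maximal such that $w$ contains the transpositions $(i\ \,v+1-i)$ for $1\le i\le s$. On the remaining positions $w$ is not decreasing and does not pair the first position with the last. Being non-crossing, it preserves two non-empty intervals that partition these positions. By (F3) there is no increasing subsequence of length $3$, so $w$ is decreasing on both intervals. Again by (F3), their lengths are $n-2s$ and $m$. Thus
  $$
    D=s(v-s)+c(n-2s)+c(m)=c(n)+c(m)+ms.
  $$
  This contradicts $D=c(n)+c(m)+mt+1$.
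\end{proof}

\begin{Example}
  The smallest case is $(v,d)=(10,16)$. Here $\beta=21$, and no anticode gives a bound of smaller order than $q^{21}$. Nevertheless $A_q^f(10,16)=O(q^{21-\varepsilon})$ in each fixed characteristic.
\end{Example}

\section{Lower bounds}
\label{sec_lower}

Let $\cN$ be the $N$-dimensional space of strictly lower triangular $v\times v$ matrices. For any $v\times v$ matrix $Y$ let $Y^{(i)}$ be the submatrix in rows $i+1,\dots,v$ and columns $1,\dots,i$, and put $\rho(Y)=(\rk Y^{(i)})_i$. The distance vector of $\Lambda(G)$ and $\Lambda(H)$ is $\rho(G^{-1}H)=\rho(H^{-1}G)$. The map $Y\mapsto\Lambda(I+Y)$ identifies $\cN$ with an open neighbourhood of $\Lambda(I)$ in the flag variety. There the ball of radius $D$ becomes
$$
  \cB=\{Y\in\cN\mid |\rho(Y)|\le D\},
$$
which is closed under scalar multiplication. The weight $|\rho(Y)|$ is the flag-rank weight of \cite{FN}.

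The distance of $\Lambda(I+Y)$ and $\Lambda(I+Y')$ is not a function of $Y'-Y$. The next lemma lets us work with linear spaces anyway. Put $k=\lfloor v/2\rfloor$ and $k'=v-k$. For $M\in\cN$ write $I+M=\left(\begin{smallmatrix}P&0\\A&Q\end{smallmatrix}\right)$ with $P$ of size $k\times k$, and define
$$
  G_M=\begin{pmatrix}P^{-1}&0\\AP^{-1}&Q\end{pmatrix},\qquad
  \tau_M(Y)=\begin{pmatrix}I&0\\0&Q^{-1}\end{pmatrix}Y\begin{pmatrix}P^{-1}&0\\0&I\end{pmatrix}.
$$
Then $\tau_M$ is a linear bijection of $\cN$ that preserves the rank of $Y^{(k)}$.

\begin{Lemma}
  \label{lemma_transfer}
  Let $L$ be a random $K$-space in $\cN$ over $\F_q$, with any distribution. Suppose that for each $M\in\cN$ we have $\tau_M(L)\cap\cB=\{0\}$ with probability at least $\pi$. Then $A_q^f(v,d)\ge\pi q^K$.
\end{Lemma}
\begin{proof}
  We claim that $\Lambda(G_M)$ and $\Lambda(G_{M'})$ have distance vector $\rho(Y)$, where
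  $$
    Y=\tau_M(M'-M)=\begin{pmatrix}P'P^{-1}-I&0\\Q^{-1}(A'-A)P^{-1}&Q^{-1}Q'-I\end{pmatrix}.
  $$
  Indeed,
  $$
    G_M^{-1}G_{M'}=\begin{pmatrix}*&0\\Q^{-1}(A'-A)P'^{-1}&Q^{-1}Q'\end{pmatrix},\qquad
    G_{M'}^{-1}G_M=\begin{pmatrix}P'P^{-1}&0\\Q'^{-1}(A-A')P^{-1}&*\end{pmatrix}.
  $$
  For $i\ge k$ the matrix $Y^{(i)}$ arises from $(G_M^{-1}G_{M'})^{(i)}$ by invertible operations on the first $k$ columns. For $i\le k$ it arises from $(G_{M'}^{-1}G_M)^{(i)}$ by invertible operations on the last $k'$ rows.

  Call $M$ good if $\tau_M(L)\cap\cB=\{0\}$. For some $L$ at least $\pi q^N$ matrices are good, and then some coset of $L$ contains at least $\pi q^K$ of them. By the claim, their flags $\Lambda(G_M)$ have pairwise distance at least $d$.
\end{proof}

By Lemma~\ref{lemma_path}, most of $\cB$ comes from paths with few rises. A maximum rank distance (MRD) code in the middle dimension excludes such paths. Recall from \cite{Gabidulin} that a set of $k'\times s$ matrices with minimum rank distance at least $t$, where $1\le t\le s\le k'$, has at most $q^{k'(s-t+1)}$ elements, and that linear codes of this size exist.

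\begin{Theorem}
  \label{thm_mrd}
  Let $\delta=c(v)-D$ and $u=u(v,D)$. Then $A_q^f(v,d)\ge\big(1-O(q^{-1})\big)\,q^K$ for
  $$
    K=\max\left\{N-2D+u,\ \ 2\delta-\left\lfloor\frac{2\delta}{\lceil v/2\rceil+1}\right\rfloor\right\}.
  $$
\end{Theorem}
\begin{proof}
  For $K=N-2D+u$ choose $L$ uniformly. By Lemmas~\ref{lemma_path} and~\ref{lemma_ball}, the set $\cB$ contains $O(q^{2D-u-1})$ one-dimensional subspaces. Each lies in $\tau_M(L)$ with probability at most $q^{K-N}$. So Lemma~\ref{lemma_transfer} applies with $\pi=1-O(q^{-1})$.

  Now let $e=\lfloor2\delta/(k'+1)\rfloor$, $K=2\delta-e$, and $t=k-e$. Since $N=2c(v)-k$, we have $K=N-2D+t$, so we may assume $t\ge1$. Let $\mathcal M$ be a linear MRD code of $k'\times k$ matrices with minimum distance $t$. Its dimension $k'(e+1)$ is at least $K$, by the choice of $e$. Choose, uniformly and independently, a $K$-space $\mathcal M'\le\mathcal M$ and invertible matrices $R_1$ and $R_2$. Let $L\le\cN$ be the graph of a uniformly random linear map from $R_1\mathcal M'R_2$, placed in the block $Y^{(k)}$, to the other $N-kk'$ entries.

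  Let $Y\ne0$ and $s=\rk Y^{(k)}$. If $s<t$, then $Y\notin L$. Otherwise consider the $k'\times k$ matrices with a given kernel of dimension $k-s$. There are at least $q^{k's}/4$ of them, and at most $q^{k'(s-t+1)}$ lie in $\mathcal M$. Hence
  $$
    \Pr(Y\in L)\le4q^{-k'(t-1)}\cdot q^{K-k'(k-t+1)}\cdot q^{-(N-kk')}=4q^{K-N}.
  $$
  A path with $\rho_k\ge t$ has at least $t$ rises. So by Lemma~\ref{lemma_path} only $O(q^{2D-t-1})$ one-dimensional subspaces in $\tau_M^{-1}(\cB)$ can lie in $L$. Again Lemma~\ref{lemma_transfer} applies with $\pi=1-O(q^{-1})$.
\end{proof}

The first term of the maximum is $2\delta-\sqrt\delta+O(1)$, with an absolute constant. For $\delta=\lceil v^2/64\rceil$ the second term therefore exceeds the exponent of the sphere covering bound by $v/16-O(1)$.

Next we increase the dimension of a uniformly chosen $L$ by one. Then $L$ typically meets $\cB$ in finitely many one-dimensional subspaces over $\K$, and we need that none of them is rational. For one irreducible variety, such questions are treated by monodromy in \cite{ADKL}, with applications to rank metric codes. See \cite{Entin} for possibly reducible curves. Our variety has many components, and we have to show that they behave independently in every characteristic. Below, $T_xX$ is the tangent space of a cone $X$ at $x$, viewed as a linear subspace of $\K^N$.

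\begin{Lemma}
  \label{lemma_sections}
  Let $X_1,\dots,X_s\subseteq\K^N$ be closed, irreducible, normal cones of dimension $b$, defined over $\F_q$, with degrees $n_1,\dots,n_s\ge2$. Suppose that any two of them can be named $X$ and $X'$ so that some vector $e$ satisfies
  $$
    X'+\K e=X'\qquad\text{and}\qquad e\notin T_xX\text{ for general }x\in X.
  $$
  Then the proportion of $(N-b+1)$-spaces in $\F_q^N$ that contain no non-zero element of $\bigcup_iX_i$ is at least $\prod_in_i^{-1}-O(q^{-1/2})$. The constant depends only on $N$, $s$, and the $n_i$.
\end{Lemma}
\begin{proof}
  Note that $2\le b\le N-1$. Let $\mathbb G$ be the Grassmannian of $(N-b+1)$-spaces in $\K^N$. Call $L\in\mathbb G$ \emph{transversal} to $X_i$ if each non-zero $x\in L\cap X_i$ is a smooth point with $L\cap T_xX_i=\K x$. By Bertini's theorem the other $L$ form a proper closed subset $\Delta_i$. Outside $\Delta_i$, the pairs $(\K x,L)$ with $0\neq x\in L\cap X_i$ form a finite \'etale cover of $\mathbb G\setminus\Delta_i$ of degree $n_i$.

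  \emph{Step 1: No two of the $\Delta_i$ share a component of codimension one.} By normality, the spaces $L$ containing a non-zero singular point of $X_i$ form a set of codimension at least two. All other elements of $\Delta_i$ are \emph{tangent} to $X_i$, i.e., they contain a $2$-space $P$ with $x\in P\le T_xX_i$ for some smooth point $x\ne0$. The triples $(x,P,L)$ form an irreducible variety. So the closure of the set of tangent spaces $L$ is irreducible, and it is the only possible component of $\Delta_i$ of codimension one. It thus suffices to find an element of $\mathbb G$ that is tangent to $X$ and transversal to $X'$.

  A general $L$ is transversal to both, does not contain $e$, and contains a point $0\ne x\in X$ with $e\notin T_xX$. By transversality we can write $e=l+t$ with $l\in L$ and $t\in T_xX$. The vectors $e,x,l$ are linearly independent. Choose a linear form $\varphi$ with $\varphi(e)=\varphi(x)=0$ and $\varphi(l)=1$. The transvection $\psi(y)=y-\varphi(y)e$ preserves $X'$, so $\psi(L)$ is transversal to $X'$. It contains the independent vectors $x$ and $\psi(l)=-t$, so it is tangent to $X$.

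  \emph{Step 2: Monodromy.} Let $\mathbb U=\mathbb G\setminus\bigcup_i\Delta_i$, let $\Omega_i$ be the fibre of the $i$th cover over a base point, and let $\Gamma\le\prod_i\operatorname{Sym}(\Omega_i)$ be the geometric monodromy group over $\mathbb U$. The variety $\mathbb G$ is smooth, projective, and rational, hence simply connected. By purity of the branch locus, $\Gamma$ is generated by the inertia groups along the divisors in $\bigcup_i\Delta_i$; see \cite[Expos\'es X and XI]{SGA} for both facts. By Step~1 each inertia group acts non-trivially on at most one $\Omega_i$. Hence $\Gamma=\prod_i\Gamma_i$ with $\Gamma_i\le\operatorname{Sym}(\Omega_i)$.

  The triples $(\K x,\K y,L)$ with independent $x,y\in L\cap X_i$ form a Grassmann bundle over an irreducible variety. So $\Gamma_i$ is $2$-transitive.

  \emph{Step 3: Counting.} The Frobenius permutations of the points $L\in\mathbb U(\F_q)$ lie in one coset $\sigma\Gamma=\prod_i\sigma_i\Gamma_i$. Let $Z_i$ denote the number of fixed points on $\Omega_i$. For the Frobenius permutation of $L$ this is the number of rational one-dimensional subspaces in $L\cap X_i$.

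  The sum of a monomial $\prod_iZ_i^{t_i}$ over $\mathbb U(\F_q)$ counts the rational points of a fibre product of the covers. Its geometric components defined over $\F_q$ correspond to the $\sigma$-stable $\Gamma$-orbits on $\prod_i\Omega_i^{t_i}$, and their number is the mean of the same monomial over $\sigma\Gamma$. For $t_i\le n_i$, all varieties involved have degrees bounded in terms of $N$, $s$, and the $n_i$. These monomials determine the distribution of $(Z_1,\dots,Z_s)$. So, by the Lang--Weil estimate \cite{LW}, its distributions on $\mathbb U(\F_q)$ and on $\sigma\Gamma$ differ by $O(q^{-1/2})$. The points outside $\mathbb U$ have proportion $O(q^{-1})$.

  On $\sigma\Gamma$ the $Z_i$ are independent, and $2$-transitivity gives $\mathbb E Z_i=\mathbb E Z_i(Z_i-1)=1$. As in \cite{CC}, we conclude that $1=\mathbb E(Z_i-1)(Z_i-n_i)\le n_i\Pr(Z_i=0)$.
\end{proof}

\begin{Theorem}
  \label{thm_gain}
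  If $4\le d\le c(v)$ and $(v,d)\ne(6,7)$, then
  $$
    A_q^f(v,d)=\Omega\big(q^{N-2D+u+1}\big),\qquad\text{where }u=u(v,D).
  $$
\end{Theorem}
\begin{proof}
  Put $b=2D-u$ and let $\rho$ be one of the extremal paths of Lemma~\ref{lemma_ball}. Let $X_\rho$ be the intersection of $\cN$, taken over $\K$, with the closure of the $b$-dimensional cell from Lemma~\ref{lemma_path}. This closure contains $\Lambda(I)$. So $X_\rho$ is a dense open subset of a Schubert variety, and it is irreducible, normal, and defined over $\F_q$. It is a component of
  $$
    Z_\rho=\{Y\in\cN\mid\rk Y^{(i)}\le\rho_i\text{ for all }i\},
  $$
  since $\dim(Z_\rho)\le b$. Thus its degree is bounded in terms of $v$, and every connected group preserving $Z_\rho$ preserves $X_\rho$. In particular $X_\rho$ is a cone.

  Let $E_i$ be the matrix unit at position $(i+1,i)$. Call $i\in\{1,\dots,v-1\}$ \emph{free} if $\rho_i>\min\{\rho_{i-1},\rho_{i+1}\}$. We claim:
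  \begin{itemize}
    \item[(a)] if $i$ is free, then $X_\rho+\K E_i=X_\rho$;
    \item[(b)] if $i$ is not free, then $E_i\notin T_xX_\rho$ for all $x$ in the dense cell.
  \end{itemize}
  Adding a multiple of $E_i$ to $Y\in Z_\rho$ changes only $Y^{(i)}$, whose rank stays at most $\min\{\rho_{i-1},\rho_{i+1}\}+1$. This proves (a).

  For (b) let $(W_h)=\Lambda(I)$ and $(W_h')=\Lambda(I+x)$. Step $i$ is level or a fall, so $W_i+W_{i-1}'=S_i$ by Lemma~\ref{lemma_path}. Step $i+1$ is level or a rise, so likewise $\dim(W_{i+1}+W_i')=\dim(S_i)+1$. These equations say that $x^{(i)}$ keeps its rank $\rho_i$ if we delete its last column, or its first row. So there are vectors $y$ and $z$ with $y^\top x^{(i)}=0$ and $x^{(i)}z=0$, where the first entry of $y$ and the last entry of $z$ are non-zero. The rank condition at $i$ forces $y^\top Y^{(i)}z=0$ for all $Y\in T_xX_\rho$. This fails for $Y=E_i$, which proves (b).

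  All rises of $\rho$ precede all falls. So the $u$ smallest free indices are the ends of the rises, and the $u$ largest are the starts of the falls. Hence different extremal paths have different sets of free indices. By (a) and (b), each pair of cones $X_\rho$ has a vector $e$ as required in Lemma~\ref{lemma_sections}.

  Next we show that $X_\rho$ is not a linear space. If $\rho_i>0$, then the permutation of the dense cell does not preserve $\{1,\dots,i\}$. So it lies above $(i\ \,i+1)$ in the Bruhat order, and $E_i\in X_\rho$. If $X_\rho$ were linear, then by (b) all these $i$ would be free. Their number is $2u-1$ plus the number of level steps at positive height. The number of free indices is $2u$ if there is a level step at height $u$, and $2u-1$ otherwise. Hence $D=u^2$ or $D=u^2+u$, and $u\ge2$ because $D\ge3$.

  Now recall that $(u-1)(v-u+1)<D<c(v)$. If $D=u^2$, then $v\ge2u+1$ and $u^2+u-2<u^2$, which is impossible. If $D=u^2+u$, then $v\ge2u+2$ and $u^2+2u-3<u^2+u$. This forces $u=2$, $D=6$, and $v=6$, the excluded case.

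  So Lemma~\ref{lemma_sections} applies. For large $q$, a uniformly random $(N-b+1)$-space $L$ over $\F_q$ meets all $X_\rho$ only in zero with probability bounded away from zero. The rest of $\cB$ contains $O(q^{b-2})$ one-dimensional subspaces, and $L$ contains one of them with probability $O(q^{-1})$. Since $\tau_M(L)$ is again uniform, Lemma~\ref{lemma_transfer} finishes the proof.
\end{proof}

\section{Exact orders and bounds for small parameters}
\label{sec_small}

\begin{Corollary}
  \label{cor_exact}
  \begin{itemize}
    \item[(1)] We have $A_q^f(v,d)=q^\beta+O(q^{\beta-1})$ for $d\in\{2,3\}$. The same holds for $v=2k$ and $d=k^2-k+1$, where $\beta=v-1$.
    \item[(2)] For all admissible $v$ we have
    $$
      A_q^f(v,4)=\Theta\big(q^{N-4}\big),\qquad A_q^f(v,5)=\Theta\big(q^{N-6}\big),\qquad A_q^f(v,7)=\Theta\big(q^{N-10}\big).
    $$
    \item[(3)] We have $A_q^f(8,9)=\Theta(q^{15})$.
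  \end{itemize}
\end{Corollary}
\begin{proof}
  The upper bounds are (\ref{eq_beta}) and Example~\ref{ex_8_9}. For (1) apply Theorem~\ref{thm_mrd}, with $u=1$ for $d\in\{2,3\}$ and with $\delta=k$ for $d=k^2-k+1$. This includes $(v,d)=(6,7)$. The other cases follow from Theorem~\ref{thm_gain}, with $u=1$ in (2) and $u=2$ in (3).
\end{proof}

Table~\ref{table_exponents} shows the resulting exponents for $4\le v\le8$. The lower bounds for $(7,12)$ and $(8,16)$ are from \cite{Kurz}, and the one for $(8,15)$ is from \cite{HLW}. All other lower bounds with $d\ge2$ follow from Theorems~\ref{thm_mrd} and~\ref{thm_gain}. The upper bounds equal $\beta$, except for the bold entry. In the range $v\le7$ tabulated in \cite{Kurz}, the exponent $\beta$ is thus correct with at most four exceptions.

\begin{table}[htp]
  \tabcolsep=3.2pt
  \begin{center}
    \begin{tabular}{ccccccccccccccccc}
    \hline
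    $v/d$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12 & 13 & 14 & 15 & 16\\
    \hline
    4 & 6 & 5 & 3 & 2\\
    5 & 10 & 9 & 7 & 6 & 4 & 3\\
    6 & 15 & 14 & 12 & 11 & 9 & 7--8 & 5 & 4 & 3\\
    7 & 21 & 20 & 18 & 17 & 15 & 13--14 & 11 & 10 & 8--9 & 6 & 4--5 & 4\\
    8 & 28 & 27 & 25 & 24 & 22 & 20--21 & 18 & 16--17 & \textbf{15} & 13 & 11--12 & 9--11 & 7 & 6 & 5 & 4\\
    \hline
    \end{tabular}
    \medskip
    \caption{Exponents of $A_q^f(v,d)$. An entry $e$ means $\Theta(q^e)$, and $e$--$e'$ means $\Omega(q^e)$ and $O(q^{e'})$.}
    \label{table_exponents}
  \end{center}
\end{table}

\section{Conclusion and future research}
\label{sec_conclusion}

Neither $\beta$ nor the optimal anticode exponent $N-\alpha$ describes the growth of $A_q^f(v,d)$ in general, although both are correct for several infinite families. The true order remains open. Our upper and lower exponents differ by less than $2\sqrt d$, and the smallest undecided case is $(v,d)=(6,6)$.

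The parameters in Theorem~\ref{thm_beyond} have $v$ close to $2\sqrt d$. We do not know whether anticode bounds have the right order when $v$ is large compared with $d$, or whether the exponent can depend on the characteristic. Finally, Theorem~\ref{thm_gain} loses a constant factor, so the leading coefficient for $d\in\{4,5,7\}$ and general $v$ is still unknown.

\end{document}
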